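\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mcl}{\mathcal}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}
\title[Infinite deletion tolerance of the Coulomb gas]{Infinite Deletion Tolerance of the Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G55, 82B05, 60G30}

\begin{abstract}
We show that an infinite volume Coulomb gas in dimension $d\geq 3$ is number rigid only when it has a finite, deterministic number of particles. From any gas with infinitely many particles, infinitely many can be deleted without changing the measure class. In the bulk we find exactly how many: for nondecreasing $\varphi$, one can delete $\varphi(R)$ particles from the ball of radius $R$, as $R\to\infty$, if and only if $\int^\infty \varphi(R)^2R^{1-d}dR<\infty$. Independent deletion with probability $p(x)<1$ gives an equivalent law if $p$ is square integrable with finite Coulomb energy, and in the bulk it gives a singular law otherwise. All results hold at every positive temperature.
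\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 3$ and let $\g(x)=|x|^{2-d}$, so that $-\Delta \g=c_d\delta_0$. The $N$-particle Coulomb gas with potential $W_N:\R^d\to(-\infty,\infty]$ and inverse temperature $\beta_N$ is the probability measure
\begin{equation}\label{e.PN}
\P_N(dx_1,\ldots,dx_N)=\frac{1}{\mcl Z_N}e^{-\beta_N\mcl H}\,dx_1\cdots dx_N,\qquad \mcl H=\sum_{i<j}\g(x_i-x_j)+\sum_{i}W_N(x_i).
\end{equation}
We regard it as the law of $X=\sum_i\delta_{x_i}$ in the space $\mcl N$ of locally finite configurations, with the vague topology. Write $B_r(z)$ for an open ball and $B_r=B_r(0)$. By an {\it infinite volume Coulomb gas} we mean a weak limit $\P$ of measures $\P_N$ along a sequence $N\to\infty$ for which
\begin{equation}\label{e.A}
\beta_N\to\beta\in(0,\infty),\qquad \Delta W_N\leq\Lambda\ \text{ in } B_{2L_N},\qquad L_N\to\infty .
\end{equation}
Here $\Lambda\geq0$ is a constant, $L_N=\infty$ is allowed, and the inequality means that $W_N-\Lambda|x|^2/(2d)$ is superharmonic. Outside $B_{2L_N}$ the potential is arbitrary, as long as $\mcl Z_N<\infty$. This covers the microscopic limits, in the bulk or at the edge, for $W_N(x)=N^{2/d}V(z_N+N^{-1/d}x)$ with $V\in C^2$ and $z_N$ bounded. It also covers jellium in a container, observed far from the walls.

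A point process is {\it number rigid} if, for every bounded Borel set $\Omega$, the count $X(\Omega)$ agrees a.s.\ with a measurable function of the restriction $X_{|\Omega^c}$. Thoma \cite[Theorem 1]{T23} proved that in each dimension $d\geq3$ some infinite volume Coulomb gas is not number rigid. Our first result decides the question for all of them.

\begin{theorem}\label{t.main}
An infinite volume Coulomb gas $\P$ is number rigid if and only if $X(\R^d)$ is a.s.\ equal to a finite constant. If $L_N=\infty$ for all $N$, it is number rigid if and only if $X=0$ a.s.

If $X(\R^d)=\infty$ a.s., then for every bounded Borel set $\Omega$ the conditional law of $X_{|\Omega}$ given $X_{|\Omega^c}$ is a.s.\ equivalent to the law of the unit Poisson process in $\Omega$.
\end{theorem}

Equivalence always means mutual absolute continuity. By Theorem \ref{t.main}, the loss of finitely many particles cannot be detected with certainty. Our main goal is to find how far this failure of rigidity goes. A {\it deletion} from $\P$ is a pair of point processes $X'\leq X$ on a common probability space such that $X$ has law $\P$. We write $D=X-X'$ for the deleted particles, which may depend on $X$ in any way. We call $\P$ a {\it bulk gas} if, in addition to \eqref{e.A},
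\begin{equation}\label{e.bulk}
|\Delta W_N|\leq\Lambda\ \text{ in } B_{2L_N}\qquad\text{and}\qquad \lim_{r\to\infty}\sup_{z\in\R^d}\P\big(X(B_r(z))=0\big)=0 .
\end{equation}
Letting $|z|\to\infty$ shows that a bulk gas has infinitely many particles a.s.

\begin{theorem}\label{t.delete}
Let $\P$ be an infinite volume Coulomb gas with $X(\R^d)=\infty$ a.s.
\begin{enumerate}
\item There is a deletion such that $D(\R^d)=\infty$ a.s.\ and the law of $X'$ is equivalent to $\P$.
\item Let $\P$ be a bulk gas, let $\varphi:[1,\infty)\to[0,\infty)$ be nondecreasing, and consider the deletions satisfying
\begin{equation}\label{e.rate}
\lim_{R\to\infty}\Pr\big(D(B_R)\geq\varphi(R)\big)=1 .
\end{equation}
If $\int_1^\infty\varphi(R)^2R^{1-d}dR<\infty$, then for some such deletion the law of $X'$ is equivalent to $\P$. If the integral diverges, then for every such deletion the law of $X'$ is singular with respect to $\P$.
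\end{enumerate}
\end{theorem}

In three dimensions, for instance, the rate $\sqrt R\,(\log R)^{-\gamma}$ is attainable exactly when $\gamma>1/2$.

The usual bulk limits satisfy \eqref{e.bulk}. Take $W_N$ as above, with $\beta$ fixed and $z_N$ tending to an interior point of the droplet. Suppose that $V\in C^2$ satisfies the hypotheses of Armstrong and Serfaty \cite[Theorem 1]{AS21}, so that the thermal equilibrium density is bounded below on the droplet; an example is $V(x)=|x|^2$. Their theorem bounds the discrepancy $\mcl D$ of a cube of side $r\geq r_0$ far from the boundary of the blown-up droplet by
$$\log\E\exp\big(c\,\mcl D^2r^{2-d}\min(1,|\mcl D|r^{-d})\big)\leq Cr^d,$$
uniformly in $N$ and in the cube. Such a cube is therefore empty with probability at most $\exp(Cr^d-cr^{d+2})$, and this bound passes to the limit.

Rigidity and tolerance were introduced by Ghosh and Peres \cite{GP17}, who proved that the Ginibre ensemble is number rigid. At all temperatures, number rigidity is known for $\mathrm{Sine}_\beta$ \cite{CN18,DHLM21} and, by work of Lebl\'e \cite{L24}, for bulk limits of the planar Coulomb gas. On the non-rigid side, Holroyd and Soo \cite{HS13} developed the theory of insertion and deletion tolerance, which concerns finitely many points, and Peres and Sly \cite{PS14} studied it for perturbed lattices. For the Riesz kernel $|x|^{-s}$ with $d-1<s<d$, Dereudre and Vasseur \cite{DV23} constructed a gas in which every value of $X(\Omega)$ has positive conditional probability. That range excludes the Coulomb kernel.

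The closest earlier work is \cite{T23}. It assumes that $\Delta W_N\leq\Lambda$ on all of $\R^d$ and that $\P$ has positive density along a sequence of large annuli. It concludes that $X(B_R)$ is not determined by the exterior for some large $R$. It also proves that, given the exterior and the number of particles in a ball, their positions have an absolutely continuous law, and it does not address the reverse absolute continuity. Theorem \ref{t.main} removes the density assumption, localizes the assumption on $W_N$, and gives equivalence for every particle number. We know of no earlier result on deleting infinitely many particles from a Coulomb gas.

As in \cite{DV23,T23}, we change the number of particles near the origin by trading with distant ones. We do so by picking a particle from a large reservoir and resampling it from its conditional law. This gives an exact identity, where the transport argument of \cite{T23} gives inequalities. The identity survives the limit $N\to\infty$ and yields the proposition below, on which all our theorems rest. We abbreviate $X\pm\delta_x$ to $X\pm x$, and for a pair $\omega=(X,u)\in\mcl N\times\Lloc(\R^d)$ we set
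$$T_x\omega=\big(X+x,\ ue^{-\beta\g(\cdot-x)}\big).$$
A {\it field} for a point process $X$ is a random function $u$, defined jointly with $X$, such that:
\begin{enumerate}
\item[(F1)] $u=e^\psi$ with $\psi\in\Lloc(\R^d)$ and $\Delta\psi=\beta(c_dX-m)$, for a deterministic signed measure $m\leq\Lambda\,dx$;
\item[(F2)] $\sup_z\E\big[\sup_{B_1(z)}u^2\big]<\infty$;
\item[(F3)] for every measurable $F\geq0$, with $\omega=(X,u)$,
\begin{equation}\label{e.GNZ}
\E\sum_{x\in X}F(x,\omega)=\E\int_{\R^d}F(x,T_x\omega)\,u(x)\,dx .
\end{equation}
\end{enumerate}
Pointwise values refer to the version for which $\psi+\beta\Lambda|x|^2/(2d)$ is subharmonic. Equation \eqref{e.GNZ} is a Georgii--Nguyen--Zessin equation \cite{G76,NZ79}, in which $-\psi/\beta$ plays the part of the electric potential.

\begin{proposition}\label{p.main}
Let $\P$ be an infinite volume Coulomb gas. If the event $\{X(\R^d)=\infty\}$ has positive probability, then $\P$ conditioned on it admits a field. If $L_N=\infty$ for all $N$ and $\P(X=0)<1$, then some probability measure $\P'\ll\P$ admits a field. In both cases $m$ is a subsequential distributional limit of $\Delta W_N$.
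\end{proposition}

We will also need \eqref{e.GNZ} for several points. For a finite configuration $\eta=\{x_1,\ldots,x_n\}$ and a function $w$, put $T_\eta=T_{x_1}\cdots T_{x_n}$, $w^\eta=\prod_iw(x_i)$ and $\mcl H_0(\eta)=\sum_{i<j}\g(x_i-x_j)$. Let $\int d\eta$ stand for $\sum_{n\geq0}\frac1{n!}\int dx_1\cdots dx_n$. Applying \eqref{e.GNZ} to one point of $\eta$ after another gives
\begin{equation}\label{e.GNZn}
\E\sum_{\eta\leq X,\ \eta\text{ finite}}F(\eta,\omega)=\E\int F(\eta,T_\eta\omega)\,u^\eta e^{-\beta\mcl H_0(\eta)}\,d\eta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}]
Suppose that $X$ admits a field, and let $G\geq0$ be measurable. In \eqref{e.GNZn}, take $F=G(\eta,X-\eta)$ when $\eta=X_{|\Omega}$ and $F=0$ otherwise. We obtain
$$\E\,G(X_{|\Omega},X_{|\Omega^c})=\E\Big[\1_{\{X(\Omega)=0\}}\int_{\eta\subset\Omega}G(\eta,X)\,u^\eta e^{-\beta\mcl H_0(\eta)}d\eta\Big].$$
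By (F1), $u>0$ almost everywhere. So the law of $(X_{|\Omega},X_{|\Omega^c})$ has an a.e.\ positive density with respect to a product measure whose first factor is $d\eta$, a multiple of the Poisson law in $\Omega$. The conditional law of $X_{|\Omega}$ is therefore a.s.\ equivalent to the Poisson law, and $X$ is not number rigid. With Proposition \ref{p.main}, this proves the last assertion.

Number rigidity passes from $\P$ to every $\P'\ll\P$. By Proposition \ref{p.main}, a number rigid gas is thus a.s.\ finite, and it is a.s.\ empty if $L_N=\infty$. Suppose that $X(\R^d)$ takes two finite values with positive probability. Then for large $R$, so does $X(B_R)$ on the event $\{X_{|B_R^c}=0\}$, which rules out rigidity. Conversely, if $X(\R^d)=k$ a.s., then $X(\Omega)=k-X(\Omega^c)$.
\end{proof}

For independent deletions we have a complete criterion. Given a Borel function $p:\R^d\to[0,1]$, let $\P_p$ be the law of the particles that remain when each $x\in X$ is deleted independently with probability $p(x)$. For $f\geq0$ define
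\begin{equation}\label{e.norm}
\|f\|^2=\int f(x)^2\,dx+\iint\g(x-y)f(x)f(y)\,dx\,dy .
\end{equation}

\begin{theorem}\label{t.thin}
Let $\P$ be an infinite volume Coulomb gas with $X(\R^d)=\infty$ a.s.
\begin{enumerate}
\item If $\|p\|<\infty$, then $\P_p\ll\P$, and the two laws are equivalent if $p<1$ a.e. If $p\leq1/2$, the relative entropy satisfies $\Ent(\P\,|\,\P_p)\leq C\|p\|^2$ with $C$ independent of $p$.
\item If $\|p\|=\infty$ and $\P$ is a bulk gas, then $\P_p$ and $\P$ are mutually singular.
\end{enumerate}
\end{theorem}

This is a Coulomb analogue of Kakutani's dichotomy \cite{K48}. For $p(x)=\frac12(1+|x|)^{-\alpha}$, a bulk gas is equivalent to its thinning exactly when $\alpha>(d+2)/2$, while for the Poisson process the condition is $\alpha>d/2$. The proof uses no decay of correlations and no stationarity. The singularity statements in Theorems \ref{t.delete} and \ref{t.thin} are proved for bulk gases only, and we do not determine their analogues at the edge.

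Finally, the constant $\Lambda$ in \eqref{e.A} cannot be replaced by a function tending to infinity, however slowly.

\begin{proposition}\label{p.sharp}
Let $\beta>0$, and let $\lambda:[0,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There are potentials with $\Delta W_N(x)\leq\lambda(|x|)$ on $\R^d$ such that the measures $\P_N$ with $\beta_N=\beta$ are tight, and every limit point is number rigid and has infinitely many particles a.s.
\end{proposition}

\section{Proof of Proposition \ref{p.main}}\label{s.field}

We begin with deterministic mean value estimates and a density bound. We then describe the resampling identity and carry out the passage to the limit. Constants $C,c>0$ depend only on $d$, $\Lambda$ and upper and lower bounds for the inverse temperature, and $C_r$ may depend on $r$ as well. We write $Y(f)=\int f\,dY$ for a configuration $Y$, and $v(A)=\int_Av$ for a function $v$. While $N$ is fixed we drop it from $W_N,\beta_N,L_N$, and we assume $L\geq10$.

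\subsection{Definitions and first estimates}
Let $Y\in\mcl N$ and $v=e^\psi$. We call $(Y,v)$ {\it admissible} in an open set $U$ if
$$\psi\in\Lloc(U)\qquad\text{and}\qquad\Delta\psi\geq\beta(c_dY-\Lambda)\ \text{ in } U.$$
We use the version for which $\psi+\kappa|x|^2$ is subharmonic, where $\kappa=\beta\Lambda/(2d)$. For $y\in Y$ let $v^y=ve^{\beta\g(\cdot-y)}$. The pair $(Y-y,v^y)$ is again admissible.

Let $\nu_s$ be the uniform probability density on $B_s$, and let $k_s=\g-\g*\nu_s$. By Newton's theorem, $0\leq k_s\leq\g\1_{B_s}$ and $k_{2r}\geq cr^{2-d}$ on $B_r$. If $\overline{B_s(x)}\subset U$, the Riesz decomposition of $\psi$ gives
\begin{equation}\label{e.jensen}
\psi(x)=\fint_{B_s(x)}\psi-\frac1{c_d}\int k_s(x-z)\,\Delta\psi(dz).
\end{equation}
The next lemma is a pointwise form of the isotropic averaging inequalities of \cite{T24,T25}.

\begin{lemma}\label{l.mean}
If $(Y,v)$ is admissible in $U$ and $\overline{B_{2r}(x)}\subset U$, then
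\begin{align}
v(x)\exp\big(cr^{2-d}Y(B_r(x))\big)&\leq e^{Cr^2}\fint_{B_{2r}(x)}v,\label{e.mv1}\\
v^y(x)&\leq C_r\,v(B_{2r}(x))\quad\text{for every } y\in Y,\label{e.mv2}\\
\sum_{y\in Y\cap B_r(x)}v^y(x)&\leq C_r\,v(B_{2r}(x)).\label{e.mv3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{e.jensen} with $s=2r$,
$$\psi(x)+cr^{2-d}Y(B_r(x))\leq\fint_{B_{2r}(x)}\psi+Cr^2,$$
and Jensen's inequality gives \eqref{e.mv1}. Now apply the displayed inequality to $(Y-y,v^y)$. The average of $\g(\cdot-y)$ over $B_{2r}(x)$ is at most $Cr^{2-d}$, so
$$v^y(x)\leq C_r\exp\big(-cr^{2-d}Y(B_r(x))\big)\,v(B_{2r}(x)).$$
This implies \eqref{e.mv2}. It also implies \eqref{e.mv3}, since $ne^{-an}$ is bounded in $n$ for $a>0$.
\end{proof}

For $0\leq\ep\leq1$ and $10\leq L\leq\infty$ define the weights
\begin{equation}\label{e.chi}
\chi(x)=e^{-\ep|x|}\1_{B_L}(x),\qquad\chi^\circ=\chi\1_{B_{L/2}} .
\end{equation}
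Removing a particle changes the weighted mass of $v$ by a bounded factor, and removing a typical particle hardly changes it.

\begin{lemma}\label{l.res}
Let $(Y,v)$ be admissible in $B_{2L}$ and let $1\leq r\leq L/10$. Then
\begin{align}
\int\chi v^y&\leq C\int\chi v\qquad\text{for every } y\in Y\cap B_{L/2},\label{e.res1}\\
\sum_{y\in Y}\chi^\circ(y)\int\chi\,(v^y-v)&\leq\big(Cr^{2-d}Y(\chi^\circ)+C_r\big)\int\chi v.\label{e.res2}
\end{align}
\end{lemma}
\begin{proof}
Outside $B_r(y)$ we have $0\leq v^y-v\leq Cr^{2-d}v$. For the part inside, \eqref{e.mv3} gives
$$\sum_{y\in Y\cap B_{L/2}}\int_{B_r(y)}\chi v^y\leq C_r\int_{B_{L/2+r}}\chi(x)\,v(B_{2r}(x))\,dx\leq C_r\int\chi v .$$
In the last step we used that $B_{2r}(x)\subset B_L$, so that $\chi(x)\leq e^{2r}\chi$ on $B_{2r}(x)$. This proves \eqref{e.res2}. The same two estimates with $r=1$ prove \eqref{e.res1}.
\end{proof}

We turn to the finite gas. For a finite configuration $Y$ put $v_Y=\exp(-\beta(W+\g*Y))$. Then $(Y,v_Y)$ is admissible in $B_{2L}$, and $(v_Y)^y=v_{Y-y}$. Let $\pi(dY)=N\mcl Z_N^{-1}e^{-\beta\mcl H(Y)}dy_1\cdots dy_{N-1}$, a measure on configurations of $N-1$ points. By \eqref{e.PN}, for $F\geq0$,
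\begin{equation}\label{e.campbell}
\E_N\sum_{x\in X}F(x,X-x)=\iint F(x,Y)\,v_Y(x)\,dx\,\pi(dY).
\end{equation}
In particular, the one-point function is $\rho(x)=\int v_Y(x)\,\pi(dY)$. Bounds of the following type are proved in \cite{T24,T25}. We include a proof because we assume nothing about $W$ outside $B_{2L}$.

\begin{lemma}\label{l.density}
For $z\in B_L$ we have $\rho(z)\leq C$ and $\E_N[X(B_{1/2}(z))^2]\leq C$.
\end{lemma}
\begin{proof}
Let $r\leq1$ and $B_{3r}(x_0)\subset B_{2L}$, and put $n=X(B_{r/2}(x_0))$. Integrating \eqref{e.mv1} at $x_0$, with radius $r/4$, against $\pi$ gives $r^d\rho(x_0)\leq C\E_Nn$. Integrating \eqref{e.mv1} with radius $r$ against $\pi$ and over $x\in B_{r/2}(x_0)$ gives, by \eqref{e.campbell},
\begin{equation}\label{e.nsq}
\E_Nn^2\leq C\E_N\big[ne^{c(n-1)}\big]\leq Cr^d\sup_{B_{3r}(x_0)}\rho .
\end{equation}
Fix $z\in B_{L+3}$. Let $\delta(x)=1-|x-z|$ and $M=\sup_{B_1(z)}\delta^d\rho$. This supremum is finite, by \eqref{e.mv1} and $\int\rho=N$. Choose $x_0\in B_1(z)$ with $\delta(x_0)^d\rho(x_0)\geq M/2$, and take $r=\delta(x_0)/6$. Then $\rho\leq M(3r)^{-d}$ on $B_{3r}(x_0)$, and hence
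$$cM^2\leq(\E_Nn)^2\leq\E_Nn^2\leq CM .$$
Thus $\rho(z)\leq M\leq C$. The second bound now follows from \eqref{e.nsq} with $r=1$.
\end{proof}

\subsection{Outline of the proof}
For the rest of this section take $\ep=L^{-1/2}$ in \eqref{e.chi}, so that $\chi=\chi^\circ=1$ when $L=\infty$. Define
$$K(Y)=\int\chi v_Y,\qquad S(Y)=Y(\chi^\circ),\qquad u_Y=\frac{S(Y)}{K(Y)}\,v_Y\1_{B_L}.$$
We have $0<K<\infty$ almost everywhere for both $\pi$ and $\P_N$. Since $\g\geq0$, removing a point increases both $v_Y$ and $K(Y)$. For $F\geq0$ we have the resampling identity
\begin{equation}\label{e.exchange}
\E_N\sum_{x\in X}F(x,X-x)=\E_N\sum_{y\in X}\frac{\chi(y)}{K(X-y)}\int F(x,X-y)\,v_{X-y}(x)\,dx ,
\end{equation}
as one checks by applying \eqref{e.campbell} to each side. We use it as follows.
\begin{itemize}
\item Two choices of $F$ bound the second moment of $u_X$ on unit balls.
\item Subharmonicity turns this bound into tightness of $u_X$. It also forces each limit to be either zero or positive almost everywhere.
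\item When $S(X)$ is large, the particle $y$ in \eqref{e.exchange} is typically far away, and $K(X-y)$ is close to $K(X)$ by Lemma \ref{l.res}. Then \eqref{e.exchange} becomes \eqref{e.GNZ} in the limit.
\item By \eqref{e.GNZ}, there are no particles on the event that the limiting field is zero.
\end{itemize}

\subsection{Details of the proof}

\begin{lemma}\label{l.moment}
For each $z\in\R^d$ and all large $N$, we have $\E_N[u_X(B_1(z))^2]\leq C$.
\end{lemma}
\begin{proof}
Let $B=B_1(z)$ and $B'=B_5(z)$, and take $N$ so large that $\chi^\circ\geq1/2$ on $B'$. By \eqref{e.exchange} with $F=\1_{B'}(x)$, together with \eqref{e.res1} and Lemma \ref{l.density},
$$\E_Nu_X(B')\leq C\E_NX(B')\leq C .$$
Next take $F(x,Y)=\1_B(x)u_Y(B)$. By \eqref{e.mv3} with $r=2$, the left side of \eqref{e.exchange} is at most
$$\E_N\Big[\frac{S(X)}{K(X)}\sum_{x\in X\cap B}v_{X-x}(B)\Big]\leq C\E_Nu_X(B')\leq C .$$
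By \eqref{e.res1}, the right side is at least
$$\E_N\sum_{y\in X}\chi^\circ(y)S(X-y)\frac{v_{X-y}(B)^2}{K(X-y)^2}\geq c\,\E_N\big[u_X(B)^2\1_{\{S(X)\geq2\}}\big].$$
On $\{S(X)<2\}$ we have $u_X(B)\leq4$, because $v_X(B)\leq2K(X)$.
\end{proof}

We use the following compactness theorem \cite[Theorem 4.1.9]{H90}. If a sequence of subharmonic functions on a ball is locally uniformly bounded above, then either it tends to $-\infty$ locally uniformly, or it has a subsequence converging in $\Lloc$.

\begin{proof}[Proof of Proposition \ref{p.main}]
{\it Step 1: extraction of a limit.} Let $X_N$ have law $\P_N$, and put $u_N=u_{X_N}$ and $S_N=S(X_N)$. Take $\kappa=\Lambda\sup_N\beta_N/(2d)$. The function $u_Ne^{\kappa|x|^2}$ is nonnegative and subharmonic in $B_{L_N}$. Nonnegative subharmonic functions on $B_{R+1}$ with integral at most a given constant form a relatively compact subset of $L^1(B_R)$. So $u_N$ is tight in $\Lloc(\R^d)$ by Lemma \ref{l.moment}. Passing to a subsequence and using Skorokhod's theorem, we may assume that
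$$(X_N,u_N,S_N)\to(X,u,\sigma)\quad\text{a.s.\ in }\mcl N\times\Lloc(\R^d)\times[0,\infty],$$
where $X$ has law $\P$. Since $\chi^\circ\to1$ locally uniformly, we have $\sigma\geq X(\R^d)$. If $L_N=\infty$ for all $N$, then $S_N=N$ and $\sigma=\infty$.

Work on the event $\{u\neq0\}$. The subharmonic functions $\log u_N+\kappa|x|^2$ are locally uniformly bounded above by \eqref{e.mv1}. On a large ball, no subsequence of them tends to $-\infty$ locally uniformly. By the compactness theorem, $\psi=\log u$ belongs to $\Lloc$ and $\log u_N\to\psi$ in $\Lloc$. It follows that, as distributions,
$$\Delta W_N=c_dX_N-\beta_N^{-1}\Delta\log u_N\longrightarrow c_dX-\beta^{-1}\Delta\psi=:m .$$
The left side is deterministic and at most $\Lambda$, so the same is true of $m$. Thus (F1) holds on $\{u\neq0\}$. Lemma \ref{l.moment}, Fatou's lemma and \eqref{e.mv1} give (F2).

{\it Step 2: the limiting identity.} We claim that, with $\omega=(X,u)$,
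\begin{equation}\label{e.GNZsigma}
\E\Big[\1_{\{\sigma=\infty\}}\sum_{x\in X}F(x,\omega)\Big]=\E\Big[\1_{\{\sigma=\infty\}}\int F(x,T_x\omega)u(x)\,dx\Big].
\end{equation}
Both sides define measures that are finite when $x$ is restricted to a ball. So we may assume that $F$ is continuous, takes values in $[0,1]$, and vanishes for $x\notin B_R$.

Choose $A_N\to\infty$ so slowly that $\Pr(\sigma=\infty,\ S_N<A_N+1)\to0$, and let $\theta_N(Y)=\1_{\{S(Y)\geq A_N\}}$. With probability tending to one, $\theta_N(X_N-y)=\1_{\{\sigma=\infty\}}$ for all $y\in X_N$. We apply \eqref{e.exchange} to the function
$$(x,Y)\mapsto\theta_N(Y)\,F(x,Y+x,u_{Y+x}).$$
The variables $X_N(B_R)$ are uniformly integrable by Lemma \ref{l.density}. Hence the left side of \eqref{e.exchange} converges to the left side of \eqref{e.GNZsigma}.

On the right side, the particles $y\notin B_{L_N/2}$ contribute at most
$$2\E X_N(\chi-\chi^\circ)\leq CL_N^de^{-\sqrt{L_N}/2}\to0$$
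for large $N$, and there are none if $L_N=\infty$. To treat the others, choose $y_N\in X_N$ at random with probabilities $\chi^\circ(y)/S_N$, and put $Y_N=X_N-y_N$. Their contribution is $\E I_N$, where $I_N=0$ if $S_N=0$, and otherwise
$$I_N=\theta_N(Y_N)\int F(x,Y_N+x,u_{Y_N+x})\,w_N(x)\,dx,\qquad w_N=\frac{S_N\,v_{Y_N}}{K(Y_N)} .$$
By \eqref{e.mv2}, $w_N\leq Cu_N(B_{R+2})$ on $B_R$. So $I_N$ is uniformly integrable by Lemma \ref{l.moment}, and it suffices to find its limit in probability. On $\{\sigma<\infty\}$ the limit is zero.

Now work on $\{\sigma=\infty\}$. Given $X_N$, the probability that $y_N\in B_r$ is at most $X_N(B_r)/S_N$, which tends to zero. By \eqref{e.res2}, the conditional mean of the nonnegative variable $K(Y_N)/K(X_N)-1$ is at most $Cr^{2-d}+C_r/S_N$, for any fixed $r\geq1$ and large $N$. Therefore
$$|y_N|\to\infty,\qquad K(Y_N)/K(X_N)\to1,\qquad\theta_N(Y_N)\to1$$
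in probability, and almost surely after passing to a subsequence. In particular $w_N\to u$ in $L^1(B_R)$. For fixed $x$ we have $K(X_N+x)\leq K(Y_N+x)\leq K(Y_N)$, and for every $r$,
$$1-\frac{K(X_N+x)}{K(X_N)}\leq\beta_Nr^{2-d}+\frac{u_N(B_r(x))}{S_N}.$$
Hence $K(Y_N+x)/K(X_N)\to1$. Also $S(Y_N+x)/S_N\to1$, and so $(Y_N+x,u_{Y_N+x})\to T_x\omega$ for every $x$. Dominated convergence gives $I_N\to\int F(x,T_x\omega)u(x)\,dx$, which proves \eqref{e.GNZsigma}.

{\it Step 3: conclusion.} Taking $F=\1_{\{u=0\}}$ in \eqref{e.GNZsigma} shows that $X=0$ a.s.\ on $\{\sigma=\infty,\ u=0\}$. So, up to a null set, the event $\{X(\R^d)=\infty\}$ is contained in $\{\sigma=\infty,\ u\neq0\}$. This event is invariant under every $T_x$. Multiplying $F$ by its indicator, we see that the conditioned law satisfies (F1)--(F3). If $L_N=\infty$ for all $N$ and $\P(X=0)<1$, we condition instead on the invariant event $\{u\neq0\}$, which then has positive probability.
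\end{proof}

\section{Proof of Theorem \ref{t.thin}}\label{s.thin}

In this section and the next, $\P$ has infinitely many particles a.s., and $u$ is the field given by Proposition \ref{p.main}. By \eqref{e.GNZ} and (F2), the intensity of $X$ is $\E u(x)\leq C$, and $\E[u(x)u(y)]\leq C$. We realize every deletion so that $X'$ and $u$ are conditionally independent given $X$.

\subsection{Absolute continuity}

\begin{proof}[Proof of Theorem \ref{t.thin}(1)]
Suppose first that $\int p<\infty$, so that $D$ is a.s.\ finite. For $G\geq0$, \eqref{e.GNZn} gives
$$\E\,G(X')=\E\sum_{\eta\leq X}p^\eta(1-p)^{X-\eta}G(X-\eta)=\E[G(X)\,\ell],\qquad \ell=(1-p)^X\int(pu)^\eta e^{-\beta\mcl H_0(\eta)}d\eta .$$
So $\P_p$ has density $\E[\ell\,|\,X]$ with respect to $\P$. The integral in $\ell$ is at least $1$, and $X(p)<\infty$ a.s. Hence the density is a.s.\ positive if $p<1$ a.e.

The same integral equals $\exp(\int pu)$ times the mean of $e^{-\beta\mcl H_0}$ under a Poisson process of intensity $pu$. By Jensen's inequality,
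$$-\log\ell\leq X\big(-\log(1-p)\big)-\int pu+\frac\beta2\iint\g(x-y)\,(pu)(x)\,(pu)(y)\,dx\,dy .$$
If $p\leq1/2$, then $-\log(1-p)\leq p+p^2$. Since $\E X(p)=\E\int pu$, the terms linear in $p$ cancel in expectation, and
\begin{equation}\label{e.entropy}
\Ent(\P\,|\,\P_p)=-\E\log\E[\ell\,|\,X]\leq-\E\log\ell\leq C\|p\|^2 .
\end{equation}
This bound on the entropy extends to every $p\leq1/2$. Indeed, $\P_{p\1_{B_n}}\to\P_p$ weakly, and relative entropy is weakly lower semicontinuous.

Now let $p$ be any function with values in $[0,1]$ and $\|p\|<\infty$. The set $\{p>1/2\}$ has finite volume. Write $p=p_n+q_n$, where $q_n=p\1_{\{p\leq1/2\}\setminus B_n}$. Then $p_n$ is integrable and $\|q_n\|\to0$. Since $p_nq_n=0$, we have $\P_p=(\P_{q_n})_{p_n}$. By \eqref{e.entropy} and Pinsker's inequality,
$$d_{\mathrm{TV}}(\P_p,\P_{p_n})\leq d_{\mathrm{TV}}(\P_{q_n},\P)\leq C\|q_n\|\to0 .$$
Each $\P_{p_n}$ is absolutely continuous with respect to $\P$, hence so is $\P_p$. The finiteness of the entropy gives $\P\ll\P_{q_1}$. If $p<1$ a.e., it follows that $\P\ll\P_{p_1}\ll(\P_{q_1})_{p_1}=\P_p$.
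\end{proof}

\subsection{Singularity}
For bounded, compactly supported $f\geq0$, let $M_f=\int fu-X(f)$. This statistic will detect the missing particles. Its variance is given by the formula for innovations in \cite{BMP08}, which we rederive. By \eqref{e.GNZ},
$$\E\,X(f)^2-\E\int f^2u=\E\Big[X(f)\int fu\Big]=\E\iint(fu)(x)(fu)(y)\,e^{-\beta\g(x-y)}dx\,dy .$$
Consequently
\begin{equation}\label{e.var}
\E M_f^2=\E\int f^2u+\E\iint(fu)(x)(fu)(y)\big(1-e^{-\beta\g(x-y)}\big)dx\,dy\leq C\|f\|^2 .
\end{equation}
Since $\|\1_{B_R}\|^2\leq CR^{d+2}$ for $R\geq1$ and $d\geq3$, we have in particular
\begin{equation}\label{e.lln}
R^{-d}\big(u(B_R)-X(B_R)\big)\to0\quad\text{in probability as } R\to\infty.
\end{equation}

For the rest of this section $\P$ is a bulk gas, so that $|m|\leq\Lambda\,dx$. We first show that its field is rarely small.

\begin{lemma}\label{l.lower}
The function $\tau(t)=\sup_x\Pr(u(x)<t)$ tends to zero as $t\to0$. Moreover, for every deterministic integrable $f\geq0$,
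\begin{equation}\label{e.lower}
\Pr\Big(\int fu<\frac t2\int f\Big)\leq2\tau(t).
\end{equation}
\end{lemma}
\begin{proof}
Fix $r\geq1$ and $x$. Let $B=B_r(x)$, $\Gamma=\exp\fint_B\psi$ and $\vartheta=2^{-d}$. For $y\in B$ we have $B\subset B_{2r}(y)\subset B_{3r}(x)$. The mean value inequality for $\psi+\kappa|\cdot-x|^2$ on $B_{2r}(y)$ therefore gives
$$u(y)\leq C_r\,\Gamma^\vartheta\Big(\sup_{B_{3r}(x)}u\Big)^{1-\vartheta}.$$
Also $\Gamma(T_y\omega)\geq c\,\Gamma(\omega)$. By \eqref{e.GNZ} and (F2), for $s>0$,
$$\Pr\big(X(B)\geq1,\ \Gamma<s\big)\leq\E\big[X(B)\1_{\{\Gamma<s\}}\big]\leq\E\big[u(B)\1_{\{\Gamma<Cs\}}\big]\leq C_rs^\vartheta .$$
By \eqref{e.jensen} and $m\geq-\Lambda\,dx$, we have $\log\Gamma-\psi(x)\leq C_r+\beta\sum_{y\in X\cap B}\g(x-y)$. The right side has mean at most $C_r$. Taking $s=\sqrt t$ with $t<1$, we get
$$\Pr(u(x)<t)\leq\P(X(B)=0)+C_rt^{\vartheta/2}+\frac{C_r}{\log(1/t)} .$$
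Let $t\to0$ and then $r\to\infty$, and use \eqref{e.bulk}. This proves the first claim. On the event in \eqref{e.lower}, the set $\{u<t\}$ carries at least half of $\int f$, so \eqref{e.lower} follows from Markov's inequality.
\end{proof}

The next lemma applies to arbitrary deletions. If $X'$ can be mistaken for a sample of the gas, then it has a field of its own. We show that this field exceeds $u$ by at least the factor $e^{\beta\g*D}$.

\begin{lemma}\label{l.coupling}
Consider a deletion for which the law of $X'$ is not singular with respect to $\P$. Then there is a nonzero measure $\Q\leq\Pr$ such that, for all bounded, compactly supported $f\geq0$,
\begin{equation}\label{e.coupling}
\int\Big(D(f)+\beta\int fu\,(\g*D)\,dx\Big)d\Q\leq C\|f\| .
\end{equation}
\end{lemma}
\begin{proof}
Let $\P'$ be the law of $X'$, let $q\leq1$ be the density of $\P\wedge\P'$ with respect to $\P'$, and put $\Q=q(X')\Pr$. On an extension of the probability space, sample $u'$ from the conditional law of the field given that the configuration equals $X'$. Under $\Q$, the laws of $(X,u)$ and of $(X',u')$ are both dominated by the original law of $(X,u)$. Almost sure statements below refer to $\Q$.

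Write $u=e^\psi$ and $u'=e^{\psi'}$. The measure $m$ in (F1) is deterministic, so $h=\psi'-\psi$ satisfies $-\Delta h=\beta c_dD\geq0$. We take its superharmonic version.

{\it Step 1: $h$ is bounded below.} We use a growth argument of Landis type \cite{L98}. By the Borel--Cantelli lemma, $\fint_{B_{2^k}}u=O(4^k)$ a.s. So the positive part of the subharmonic function $\psi+\kappa|x|^2$ has average $O(4^k)$ on $B_{2^k}$. The averages of the function itself are nondecreasing in $k$, and hence $\fint_{B_{2^k}}|\psi|=O(4^k)$. The same holds for $\psi'$.

For $t>0$ let $w=(-h-t)_+$, which is subharmonic. Let $w_k=\sup_{B_{2^k}}w$, and let $a_k$ be the fraction of $B_{2^k}$ on which $h<-t$. The mean value inequality gives
$$w_k=O(4^k)\qquad\text{and}\qquad w_{k-1}\leq2^da_kw_k .$$
Where $h<-t$, either $u>e^{t/2}$ or $u'<e^{-t/2}$. Hence $\int a_k\,d\Q\leq\tau_1(t):=Ce^{-t/2}+\tau(e^{-t/2})$.

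Call $k$ good if $a_k\leq2^{-d-6}$, in which case $w_k\geq64\,w_{k-1}$. Apply Markov's inequality and Fatou's lemma to the proportion of indices in $\{1,\ldots,n\}$ that are not good. Outside an event of $\Q$-measure at most $2^{d+7}\tau_1(t)$, this proportion is below $1/2$ for infinitely many $n$. If some $w_j$ were positive, we would have $w_n\geq64^{n/2-j}w_j$ for these $n\geq j$, contradicting $w_n=O(4^n)$. So $h\geq-t$ outside that event. Since $\tau_1(t)\to0$ as $t\to\infty$, the function $h$ is a.s.\ bounded below.

{\it Step 2: $h\geq\beta\,\g*D$.} A superharmonic function on $\R^d$ that is bounded below is the sum of a Newtonian potential and a constant, and the averages of the potential over $B_R$ tend to zero \cite[Chapter 4]{AG01}. Thus $h=\beta\,\g*D+b$ for a random constant $b$. Since $\g*D$ is finite somewhere, $D(B_R)=O(R^{d-2})$. Applying \eqref{e.lln} to both pairs, we find that
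$$R^{-d}\big(u'(B_R)-u(B_R)\big)\to0\quad\text{in $\Q$-measure.}$$
On the event $\{b<0\}$, the set $E_R=B_R\cap\{h>b/2\}$ has volume $o(R^d)$, and
$$u'(B_R)\leq e^{b/2}u(B_R)+|E_R|^{1/2}\Big(\int_{B_R}u'^2\Big)^{1/2}.$$
By (F2), the last term is $o(R^d)$ in $\Q$-measure on this event. Therefore $R^{-d}u(B_R)\to0$ in $\Q$-measure on $\{b<0\}$. By \eqref{e.lower} with $f=\1_{B_R}$, we get $\Q(b<0)\leq2\tau(t)$ for every $t>0$. So $b\geq0$ a.s.

{\it Step 3: conclusion.} We now have $u'-u\geq\beta u\,(\g*D)$ a.e. Let $M_f'=\int fu'-X'(f)$. Then
$$M'_f-M_f=D(f)+\int f(u'-u)\geq D(f)+\beta\int fu\,(\g*D).$$
Both $\int|M_f|\,d\Q$ and $\int|M'_f|\,d\Q$ are at most $\E|M_f|$, which is at most $C\|f\|$ by \eqref{e.var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.thin}(2)]
Suppose that $\|p\|=\infty$ but $\P_p$ is not singular with respect to $\P$. Let $\Q$ be given by Lemma \ref{l.coupling} for the independent deletion, and denote its total mass by $3\delta>0$. Put
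$$\g_1=\g\1_{B_1^c},\qquad f=p\1_{B_n},\qquad\zeta=(f+\g_1*f)\1_{B_n},\qquad\mcl E=\int\zeta p .$$
Since $\g\1_{B_1}$ is integrable, Young's inequality gives $\mcl E\leq\|f\|^2\leq C\mcl E$. Thus $\mcl E\to\infty$ as $n\to\infty$. We will show that the left side of \eqref{e.coupling} is at least a fixed multiple of $\mcl E$, while the right side is $O(\sqrt{\mcl E})$.

We first bound $D(\zeta)$ from below. Since $\g_1\leq\g*\nu_1$, the Cauchy--Schwarz inequality for the Coulomb energy gives $\g_1*f\leq C\|f\|$. So $\zeta\leq C\sqrt{\mcl E}$ for large $n$. Splitting $\g$ at any radius $r$ gives $\g*(\zeta p)\leq Cr^2\sqrt{\mcl E}+r^{2-d}\mcl E$. It follows that $\|\zeta p\|^2=o(\mcl E^2)$. Moreover, the deletions are independent given $X$, so
$$\E\big(D(\zeta)-X(\zeta p)\big)^2\leq C\int\zeta^2p=o(\mcl E^2).$$
Together with \eqref{e.var}, this shows that $D(\zeta)=\int\zeta pu+o(\mcl E)$ in probability. By Lemma \ref{l.lower}, there is $s>0$ such that for all large $n$,
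\begin{equation}\label{e.Dzeta}
\Pr\big(D(\zeta)<2s\,\mcl E\big)\leq\delta .
\end{equation}

For $0<t\leq1/\beta$, call a point $y$ poor if $(\g_1*(fu))(y)<t\,(\g_1*f)(y)$. Outside $B_1(y)$, the map $T_y$ multiplies $u$ by at least $e^{-\beta}$. Using \eqref{e.GNZ}, the Cauchy--Schwarz inequality and \eqref{e.lower}, we obtain
\begin{align*}
\E\sum_{y\in D,\ y\text{ poor}}\zeta(y)&\leq\int\zeta(y)p(y)\,\E\Big[u(y)\1_{\{(\g_1*(fu))(y)<e^\beta t(\g_1*f)(y)\}}\Big]dy\\
&\leq C\,\tau(2e^\beta t)^{1/2}\,\mcl E .
\end{align*}
Fix $t$ so small that this is at most $\delta s\,\mcl E$. By Markov's inequality and \eqref{e.Dzeta}, outside an event of probability $2\delta$ we have
$$D(f)+\beta\int fu\,(\g*D)\geq\sum_{y\in D}\Big(f(y)+\beta(\g_1*(fu))(y)\Big)\geq\beta t\sum_{y\in D,\ y\text{ not poor}}\zeta(y)\geq\beta ts\,\mcl E .$$
Since $\Q\leq\Pr$, this holds on an event of $\Q$-measure at least $\delta$. Now \eqref{e.coupling} gives $\delta\beta ts\,\mcl E\leq C\sqrt{\mcl E}$, which is false for large $n$.
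\end{proof}

\section{Proof of Theorem \ref{t.delete}}\label{s.delete}

A general gas may be very sparse, so for the first part we remove particles one at a time, from larger and larger reservoirs. The second part follows from the results of Section \ref{s.thin}.

\begin{proof}[Proof of Theorem \ref{t.delete}(1)]
For $0<\ep\leq1$ let $\chi(x)=e^{-\ep|x|}$ and $S=X(\chi)$. Almost surely $0<S<\infty$, and $S\to\infty$ as $\ep\to0$. Let $\mcl R_\ep$ be the Markov kernel that removes one particle $y\in X$, chosen with probability $\chi(y)/S$. Write $\omega^y=(X-y,u^y)$ and
$$\ell(\omega)=\int\frac{\chi(x)u(x)}{S+\chi(x)}\,dx,\qquad\text{so that}\qquad\frac{\int\chi u}{S+1}\leq\ell\leq\frac{\int\chi u}{S}.$$
By \eqref{e.GNZ}, for the random particle $y$ and bounded $\Phi$ we have $\E\,\Phi(\omega^y)=\E[\ell(\omega)\Phi(\omega)]$. In particular $\E\ell=1$.

The pair $(X,u)$ is admissible in $\R^d$. So \eqref{e.res2} with $L=\infty$ shows that $\int\chi u^y/\int\chi u\to1$ in probability as $\ep\to0$. Hence $\ell(\omega^y)/\ell(\omega)\to1$ in probability. Take $\Phi=(\ell-1)/(\ell+1)$, which is a bounded Lipschitz function of $\log\ell$. Then
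$$\E\frac{(\ell-1)^2}{\ell+1}=\E\,\Phi(\omega^y)-\E\,\Phi(\omega)\to0 ,$$
and the Cauchy--Schwarz inequality gives $\E|\ell-1|\to0$.

For $G\in L^1(\P)$, \eqref{e.GNZ} shows that the image of $G\,\P$ under $\mcl R_\ep$ has density
$$\mcl R_\ep^*G=\E\Big[\int G(X+x)\frac{\chi(x)u(x)}{S+\chi(x)}\,dx\ \Big|\ X\Big]$$
with respect to $\P$. If $G$ is bounded and depends only on $X_{|B_R}$, then
$$\E|\mcl R_\ep^*G-G|\leq\sup|G|\,\Big(\E|\ell-1|+2\,\E\frac{X(\chi\1_{B_R})}{S}\Big)\to0 .$$
Such functions are dense in $L^1(\P)$, on which $\mcl R^*_\ep$ is a contraction. So $\mcl R^*_\ep G\to G$ in $L^1(\P)$ for every $G$. Furthermore, if $G>0$ a.s., then \eqref{e.GNZ} shows that a.s.\ $G(X+x)>0$ for a.e.\ $x$. In that case $\mcl R^*_\ep G>0$ a.s.

Let $G_0=1$, and choose $\ep_k$ inductively so that $G_k=\mcl R^*_{\ep_k}G_{k-1}$ satisfies
$$\E|G_k-G_{k-1}|\leq2^{-k},\qquad\P\big(G_k<(1-2^{-k})G_{k-1}\big)\leq2^{-k}.$$
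Then $G_k$ converges in $L^1(\P)$ and a.s.\ to a probability density $G_\infty$. By the Borel--Cantelli lemma, $G_\infty>0$ a.s. Apply $\mcl R_{\ep_1},\mcl R_{\ep_2},\ldots$ to $X$ in succession. The configurations obtained have laws $G_k\P$, and they decrease, hence converge vaguely, to a configuration $X'$. So $X'$ has law $G_\infty\P$, and infinitely many particles have been removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.delete}(2)]
Let $\varphi_k=2^{-k(d-2)/2}\varphi(2^k)$. Since $\varphi$ is nondecreasing, the integral in the theorem converges exactly when $\sum_k\varphi_k^2<\infty$. Let $f_k=2^{-k(d+2)/2}\1_{B_{2^k}}$. For $0\leq j\leq k$, the inner product of $f_j$ and $f_k$ associated with \eqref{e.norm} is at most
$$C\,2^{jd}\,4^k\,2^{-(j+k)(d+2)/2}=C\,2^{-(k-j)(d-2)/2}.$$
Hence, for all $b_k\geq0$,
\begin{equation}\label{e.orth}
\Big\|\sum_kb_kf_k\Big\|^2\leq C\sum_kb_k^2 .
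\end{equation}

Suppose that $\sum_k\varphi_k^2<\infty$. Choose $t_k\to\infty$ so slowly that the numbers
$$b_k=t_k\,2^{-k(d-2)/2}\big(1+\varphi(2^{k+1})\big)$$
are square summable, and delete independently with probability $p=\min(\frac12,\sum_kb_kf_k)$. By \eqref{e.orth} and Theorem \ref{t.thin}(1), $\P_p$ is equivalent to $\P$. Given $X$, the count $D(B_{2^k})$ is a sum of independent Bernoulli variables. For large $k$ its conditional mean is at least
$$b_kX(f_k)=t_k\big(1+\varphi(2^{k+1})\big)\,2^{-kd}X(B_{2^k}).$$
By \eqref{e.lln} and Lemma \ref{l.lower}, $t_k2^{-kd}X(B_{2^k})\to\infty$ in probability. Chebyshev's inequality then gives $\Pr(D(B_{2^k})\geq\varphi(2^{k+1}))\to1$, and \eqref{e.rate} follows by monotonicity.

Conversely, suppose that a deletion satisfies \eqref{e.rate} and that the law of $X'$ is not singular with respect to $\P$. Let $\Q$ be given by Lemma \ref{l.coupling}, with total mass $3\delta>0$. Fix $t>0$ with $2\tau(t)\leq\delta$. By \eqref{e.rate} and \eqref{e.lower}, there is $k_0$ such that for $k\geq k_0$ the event
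$$\big\{D(B_{2^k})\geq\varphi(2^k)\big\}\cap\big\{u(B_{2^k})\geq t|B_{2^k}|/2\big\}$$
has $\Q$-measure at least $\delta$. On this event $\g*D\geq2^{(k+1)(2-d)}\varphi(2^k)$ throughout $B_{2^k}$, and therefore $\int f_ku\,(\g*D)\geq ct\varphi_k$. Now apply \eqref{e.coupling} to $f=\sum_{k=k_0}^n\varphi_kf_k$ and use \eqref{e.orth}. This gives
$$c\,t\,\delta\sum_{k=k_0}^n\varphi_k^2\leq C\Big(\sum_{k=k_0}^n\varphi_k^2\Big)^{1/2}$$
for all $n$. Hence $\sum_k\varphi_k^2<\infty$.
\end{proof}

\section{Proof of Proposition \ref{p.sharp}}

We build a sequence of distant, narrow wells, each of which strongly prefers to hold exactly one particle. Let $\gamma_k$ be the Gaussian density with center $a_k$ and covariance $s_k^2\,\mathrm{Id}$, and set
$$V_k=-\beta^{-1}\log(2^k\gamma_k),\qquad W_N=\min_{k\leq N}V_k .$$
The Laplacian of $V_k$ is the constant $d/(\beta s_k^2)$. Take $a_1=0$, and choose $s_1$ so that $\Delta V_1=\lambda(0)$. For $k\geq2$, choose $s_k$ so small that
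$$\gamma_k\big(B_1(a_k)^c\big)\leq2^{-k},\qquad\iint e^{-\beta\g(x-y)}\gamma_k(x)\gamma_k(y)\,dx\,dy\leq8^{-k}.$$
These conditions do not depend on $a_k$. Given $a_1,\ldots,a_k$, choose $R_k\geq R_{k-1}+1$ (with $R_0=0$) such that
$$\sum_{j\leq k}\exp(2^j)\,\gamma_j(B_{R_k}^c)\leq2^{-k}.$$
Then choose $a_{k+1}$ so far away that:
\begin{itemize}
\item $|a_{k+1}|>R_k+2$;
\item $\g(x-y)\leq2^{-k}$ whenever $x\in B_1(a_{k+1})$ and $y\in B_1(a_j)$ for some $j\leq k$;
\item $\lambda(|x|)\geq\Delta V_{k+1}$ in a neighborhood of the closed set $\{V_{k+1}\leq V_1\}$.
\end{itemize}
The last condition can be met because $V_{k+1}\to\infty$ locally uniformly as $|a_{k+1}|\to\infty$. Near any point, $W_N$ is now a minimum of finitely many functions satisfying $\Delta V\leq\lambda(|x|)$ there. So $\Delta W_N\leq\lambda(|x|)$.

Placing one particle in each ball $B_1(a_k)$, $k\leq N$, shows that $\mcl Z_N\geq c\,N!\prod_{k\leq N}2^k$, with $c>0$ independent of $N$. For an upper bound on the Gibbs weight, use $e^{-\beta W_N}\leq\sum_{k\leq N}2^k\gamma_k$ and expand the product over particles. This assigns each particle to a well, and we drop the interactions between different wells. It follows that $\P_N$ is at most a constant times the image, under $(\eta_k)\mapsto\sum_k\eta_k$, of the product measure
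$$\bigotimes_{k\leq N}\ 2^{-k}(2^k\gamma_k)^{\eta_k}e^{-\beta\mcl H_0(\eta_k)}\,d\eta_k$$
restricted to configurations with $N$ particles in total.

The $k$th factor gives mass $1$ to configurations with one particle. For $k\geq2$, by keeping only the interactions within disjoint pairs, we see that all other configurations have mass at most
$$2^{-k}+\sum_{n\geq2}\frac{2^{k(n-1)}\,8^{-k\lfloor n/2\rfloor}}{n!}\leq2^{1-k}.$$
So the product of the total masses is bounded in $N$. Also, the $j$th factor gives mass at most $\exp(2^j)\gamma_j(B_{R_k}^c)$ to configurations with a particle outside $B_{R_k}$.

Fix $k\leq N$. Outside a set of mass $C2^{-k}$, each well $j>k$ holds exactly one particle, which lies in $B_1(a_j)$, and all particles of the wells $j\leq k$ lie in $B_{R_k}$. There are then exactly $k$ of the latter. Hence the closed event
$$\big\{X(\overline{B_{R_k}})\geq k\big\}\cap\big\{X(B_{R_k+1})\leq k\big\}$$
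has $\P_N$-probability at least $1-C2^{-k}$. This proves tightness, and the same bound holds for every limit point. By the Borel--Cantelli lemma, in the limit we have a.s.\ $X(B_{R_k+1})=k$ for all large $k$. So $X$ is infinite, and for bounded $\Omega$,
$$X(\Omega)=\lim_{k\to\infty}\big(k-X(B_{R_k+1}\setminus\Omega)\big).$$
The right side is a measurable function of $X_{|\Omega^c}$, so the limit is number rigid. \qed

\end{document}
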